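# A short proof that rigid C\*-tensor categories are categories of bimodules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yamagami proved that a rigid C\*-tensor category with simple unit is realized fully faithfully by finite index bimodules over a II₁ factor, compatibly with conjugation and Frobenius duality. We give a short proof from textbook facts. The factor is a corner of an infinite free product of algebras of matrices over the category. One elementary estimate gives both factoriality and fullness, and one explicit partial isometry gives the module bases. No countability assumption is needed.

## 1. Introduction

For a II₁ factor $N$, let $\operatorname{Bim}(N)$ be the C\*-tensor category of Hilbert $N$-$N$ bimodules with finite left and right dimensions. Write $d(X)$ for the dimension of an object of a rigid C\*-tensor category.

**Theorem.** *Let $\mathcal C$ be a small rigid C\*-tensor category with simple unit. There are a II₁ factor $N$ and a fully faithful unitary tensor functor $F:\mathcal C\to\operatorname{Bim}(N)$ with the following properties.*

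- **(a)** *The left and right dimensions of $F(X)$ both equal $d(X)$, so its Jones index is $d(X)^2$.*
- **(b)** *If $\mathcal C$ carries a Frobenius duality, then $F$ preserves the conjugation and the Frobenius duality (see §6 for the definitions).*
- **(c)** *If $\mathcal C$ has countably many isomorphism classes, then $N$ has separable predual.*

Conversely, it is classical that the conjugate of a finite index bimodule is a dual for it [B]. So rigidity characterizes the full, conjugation-closed tensor categories of finite index bimodules.

### Previous proofs

Popa [P1, P2] used amalgamated free products to realize standard lattices by subfactors. Hayashi and Yamagami [HY] realized amenable categories over the hyperfinite II₁ factor. For general categories there are three main proofs.

- **Yamagami** [Y] proved the realization theorem, including (b), for countably many simple objects. He combines the random walk bimodules of [HY] with an amalgamated free product. The bimodules are assembled by shift isomorphisms, and fullness rests on Popa's relative commutant theorem [P1].
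- **Brothier, Hartglass and Penneys** [BHP] pass to a planar algebra and use the Guionnet–Jones–Shlyakhtenko–Walker construction. They also show that $N=L(\mathbb F_\infty)$ works in the countable case. Hartglass and Hernández Palomares [HH] give a C\*-algebraic version, whose fullness is deduced from [BHP].
- **Giorgetti and Yuan** [GY] remove countability and also obtain type III realizations. They use Tomita bimodules, Fock spaces, and amalgamated free products of von Neumann algebras that need not be σ-finite.

### What is new

The contribution here is the proof. We take one free factor for each object $\mathbf 1\oplus X$ and repeat each factor infinitely often. This choice shortens all three substantial steps.

1. Each free factor is a union of finite-dimensional C\*-algebras with the categorical trace. The free product can be formed algebraically, and boundedness is automatic (§3).
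2. The copies of $\mathbf 1\oplus\mathbf 1$ supply infinitely many free symmetries. Conjugating by one that does not occur in a given word proves factoriality and fullness together (Lemma 2).
3. The object $X$ is a summand of both $\mathbf 1\oplus X$ and $(\mathbf 1\oplus X)\otimes X$. This yields a finite module basis, which computes the dimension and shows that $F$ preserves tensor products (Lemma 3).

We use no random walks, planar algebras, semicircular systems or modular theory, and we quote no theorem about free products or subfactors. Unlike [BHP, GY], we do not identify the isomorphism class of $N$.

Several ideas are borrowed. Using freeness to remove unwanted intertwiners is due to Popa. Working with corners of a semifinite algebra follows [PS, GJS, BHP, HH], and non-unital endomorphisms attached to objects appear in [GY]. Lemma 1 is Voiculescu's construction [V], proved here in the form we need. Lemma 2 adapts the Murray–von Neumann argument for groups with infinite conjugacy classes.

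## 2. Conventions and textbook facts

We write $XY$ for $X\otimes Y$ and $\mathcal C(X,Y)$ for the morphisms $X\to Y$. Inner products are linear in the second variable. Zero objects are sent to $0$ and otherwise ignored.

Replace $\mathcal C$ by its Mac Lane strictification. Its objects are finite words in the original objects, and its morphisms are those between the corresponding tensor products. Thus $\mathcal C$ is strict, and $UZ=VZ$ implies $U=V$.

We use the following four facts.

**(T1) Categorical traces** ([LR]; [NT, Ch. 2]). Each $\mathcal C(X,Y)$ is finite-dimensional. Each $X$ has a *balanced dual*. This is an object $\bar X$ with morphisms $\varepsilon_X:X\bar X\to\mathbf 1$ and $\varepsilon_{\bar X}:\bar XX\to\mathbf 1$ such that, for $f\in\mathcal C(X,X)$,
$$
(\varepsilon_X\otimes1_X)(1_X\otimes\varepsilon_{\bar X}^*)=1_X,\qquad
\varepsilon_X(f\otimes1)\varepsilon_X^*=\varepsilon_{\bar X}(1\otimes f)\varepsilon_{\bar X}^*=:\operatorname{tr}f,
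$$
and likewise with $X$ and $\bar X$ exchanged. Tensor products of balanced duals are balanced. The functional $\operatorname{tr}$ is independent of choices, positive and faithful. It satisfies $\operatorname{tr}(fg)=\operatorname{tr}(gf)$ and $\operatorname{tr}(f\otimes g)=\operatorname{tr}f\operatorname{tr}g$. Also $d(X)=\operatorname{tr}1_X=d(\bar X)$.

**(T2) Hilbert algebras** ([D, Part I, Chs. 5–6]). Let $\operatorname{Tr}$ be a positive trace on a \*-algebra with local units. Suppose that left multiplications are bounded for $\|m\|_2=\operatorname{Tr}(m^*m)^{1/2}$. On the Hilbert space obtained by separation and completion, they generate a von Neumann algebra $M$ with a faithful normal semifinite trace extending $\operatorname{Tr}$. That Hilbert space is $L^2(M)$.

**(T3) Uniqueness of the GNS construction.** Let $P$ and $Q$ be von Neumann algebras with faithful normal tracial states. A unital trace-preserving \*-homomorphism from a weakly dense unital \*-subalgebra of $P$ into $Q$ extends uniquely to a normal one on $P$.

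**(T4) Finite factors** ([D]). An infinite-dimensional finite factor $N$ is of type II₁. The commutant of its right action on $L^2(N)$ is $N$. For each nonzero projection $e\in N$ there are finitely many $a_j\in N$ with $\sum_j a_jea_j^*=1$.

## 3. The construction

### Matrices over the category

For an object $x$, consider the \*-algebras of finitely supported matrices indexed by the objects of $\mathcal C$:
$$
A=\bigoplus_{U,V}\mathcal C(U,V),\qquad B_x=\bigoplus_{U,V}\mathcal C(xU,xV).
$$
Each has a trace $\operatorname{tr}$, the sum of the traces of the diagonal entries. Embed $A$ in $B_x$ by $f\mapsto1_x\otimes f$, and let $p_U\in A$ be the identity morphism of $U$. Finite sums $q$ of distinct $p_U$ are local units, and each $qB_xq$ is a finite-dimensional C\*-algebra.

The normalized left partial trace
$$
E_x(b)=d(x)^{-1}(\varepsilon_{\bar x}\otimes1_V)(1_{\bar x}\otimes b)(\varepsilon_{\bar x}^*\otimes1_U),\qquad b\in\mathcal C(xU,xV),
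$$
is an $A$-bimodule projection $B_x\to A$. It is completely positive, being a \*-homomorphism followed by a compression. By (T1), $\operatorname{tr}\circ E_x=d(x)^{-1}\operatorname{tr}$, which is a trace.

For an object $Z$, let $\rho_Z$ send an entry $b\in\mathcal C(xU,xV)$ to the entry $b\otimes1_Z\in\mathcal C(xUZ,xVZ)$. Since $U\mapsto UZ$ is injective, $\rho_Z$ is a \*-endomorphism of $B_x$. It preserves $A$. It commutes with $E_x$, because $E_x$ acts on the leftmost tensor factor.

### The free product

Fix a family $(x_i)_{i\in I}$ of objects of the form $\mathbf 1\oplus X$, in which each isomorphism class of such objects occurs infinitely often. If $\mathcal C$ lacks direct sums, take the $x_i$ in its additive envelope. Put
$$
B_i=B_{x_i},\qquad E_i=E_{x_i},\qquad B_i^\circ=\ker E_i.
$$

Let $\mathcal M$ be the universal algebra generated by the $B_i$ with their copies of $A$ identified. It inherits an involution. A *reduced word of type* $(i_1,\dots,i_n)$ is a product $b_1\cdots b_n$ with $n\ge1$, $b_k\in B_{i_k}^\circ$ and $i_k\ne i_{k+1}$. The span $\mathcal M^\circ$ of the reduced words is an $A$-bimodule.

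**Lemma 1.** *We have $\mathcal M=A\oplus\mathcal M^\circ$. If $E$ is the projection onto $A$, then $\operatorname{Tr}=\operatorname{tr}\circ E$ is a positive trace. For $\langle v,w\rangle=\operatorname{Tr}(v^*w)$, reduced words are orthogonal to $A$ and to reduced words of other types.*

*Proof.* Repeatedly splitting letters along $B_i=A\oplus B_i^\circ$ shows that $A$ and $\mathcal M^\circ$ span $\mathcal M$. To see that the sum is direct, form the vector space
$$
L=A\oplus\bigoplus B_{i_1}^\circ\otimes_A\cdots\otimes_AB_{i_n}^\circ,
$$
summed over all types. Let $L_i$ consist of $A$ and the summands with $i_1\neq i$. Then $L\cong B_i\otimes_AL_i$, so $B_i$ acts on $L$, extending the action of $A$. Hence $\mathcal M$ acts. For $a\in A$, $w\in\mathcal M^\circ$ and a local unit $q$ for $a$, the $A$-component of $(a+w)q\in L$ is $a$. So $a+w=0$ forces $a=0$.

Let $v=b_1\cdots b_n$ and $w=c_1\cdots c_m$ be reduced. If their first indices differ, then $v^*w$ is reduced. If they agree, replacing $b_1^*c_1$ by its expectation changes $v^*w$ by a reduced word. By induction, $E(v^*w)=0$ unless the types agree, in which case
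$$
E(v^*w)=E_{i_n}\bigl(b_n^*\cdots E_{i_2}(b_2^*E_{i_1}(b_1^*c_1)c_2)\cdots c_n\bigr).
$$
Also $E(A\mathcal M^\circ)=0$. This proves orthogonality. For finitely many words $w_r$ of one type, the formula and complete positivity show that the matrix $[E(w_r^*w_s)]$ is positive. So $\operatorname{Tr}$ is positive.

It suffices to check $\operatorname{Tr}(bw)=\operatorname{Tr}(wb)$ when $b$ lies in $A$ or in some $B_i^\circ$, and $w$ lies in $A$ or is reduced. If either lies in $A$, use that $E$ is an $A$-bimodule map. If both lie in $B_i^\circ$, use that $\operatorname{tr}\circ E_i$ is a trace. In the remaining cases both sides vanish by orthogonality. ∎

### Completion

Each element of $B_i$ lies in a finite-dimensional C\*-algebra, so it is a linear combination of projections. Left multiplications are therefore bounded, and (T2) gives a von Neumann algebra $(M,\operatorname{Tr})$. We use the same letters for elements of $\mathcal M$ and their images in $M$. Since $\operatorname{tr}$ is faithful, $A$ embeds in $M$. Put
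$$
M(U,V)=p_VMp_U,\qquad N=M(\mathbf 1,\mathbf 1).
$$
Then $\operatorname{Tr}$ restricts to a faithful normal tracial state on $N$.

By universality, $\rho_Z$ extends to a \*-endomorphism of $\mathcal M$. It preserves $A$ and $\mathcal M^\circ$, so it multiplies $\operatorname{Tr}$ by $d(Z)$. Apply (T3) to $qMq$ and $\rho_Z(q)M\rho_Z(q)$, with their normalized traces, for each local unit $q$. This gives compatible normal extensions, and hence maps $\rho_Z:M(U,V)\to M(UZ,VZ)$ preserving products and adjoints. They satisfy
$$
\rho_{\mathbf 1}=\mathrm{id},\qquad\rho_Z\rho_Y=\rho_{YZ},\tag{1}
$$
$$
(1_V\otimes g)\,\rho_Y(m)=\rho_Z(m)\,(1_U\otimes g)\qquad\bigl(m\in M(U,V),\ g\in\mathcal C(Y,Z)\bigr).\tag{2}
$$
Indeed, for $m\in p_VB_ip_U$ these are the strictness and interchange laws of $\mathcal C$. They pass to products and weak limits.

## 4. Two lemmas

**Lemma 2.** *If $t\in M(X,Y)$ satisfies $t\rho_X(a)=\rho_Y(a)t$ for all $a\in N$, then $t\in\mathcal C(X,Y)$. Moreover, $N$ is a II₁ factor.*

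*Proof.* For each of the infinitely many $i$ with $x_i\cong\mathbf 1\oplus\mathbf 1$, let
$$
u_i=\operatorname{diag}(1,-1)\in\mathcal C(x_i,x_i)=p_{\mathbf 1}B_ip_{\mathbf 1}.
$$
This is a self-adjoint unitary of $N$ lying in $B_i^\circ$. The unitary operator $W_i\xi=\rho_Y(u_i)\,\xi\,\rho_X(u_i)$ on $p_YL^2(M)p_X$ fixes $t$.

By (2), every element of the finite-dimensional space $\mathcal C(X,Y)$ satisfies the hypothesis. Subtracting the orthogonal projection of $t$ onto this space, we may assume that $t$ is an $L^2$-limit of elements $w\in p_Y\mathcal M^\circ p_X$.

Write such a $w$ as a finite sum of reduced words, and choose $u_i$ whose index occurs in none of them. Then $W_iw$ is a sum of reduced words whose types begin with $i$, so $W_iw\perp w$. Hence
$$
\sqrt2\,\|w\|_2=\|W_iw-w\|_2\le2\|w-t\|_2.
$$
Letting $w\to t$ gives $t=0$.

Taking $X=Y=\mathbf 1$ shows that $N$ has trivial centre. It is infinite-dimensional because the $u_i$ are orthonormal. ∎

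**Lemma 3.** *For each $X$ there are finitely many $v_j\in M(\mathbf 1,X)$ with $\sum_jv_jv_j^*=p_X$.*

*Proof.* Choose $i$ with $x_i\cong\mathbf 1\oplus X$, and let $\alpha:\mathbf 1\to x_i$ and $\beta:X\to x_i$ be isometries. Put
$$
b=(\alpha\otimes1_X)\beta^*\in\mathcal C(x_i,x_iX)=p_XB_ip_{\mathbf 1}.
$$
Then $bb^*=\rho_X(e)$, where $e=\alpha\alpha^*\in N$ is a projection of trace $1/d(x_i)>0$. By (T4), choose $a_j\in N$ with $\sum_ja_jea_j^*=p_{\mathbf 1}$. Take $v_j=\rho_X(a_j)b$. ∎

We call such a family a *basis* for $X$.

## 5. The functor

Define
$$
F(X)=p_XL^2(M)p_{\mathbf 1},\qquad a\cdot\xi\cdot a'=\rho_X(a)\,\xi\,a',\qquad F(f)\xi=f\xi.
$$
By (2), $F(f)$ is a bimodule map. So $F$ is a \*-functor into $N$-$N$ bimodules, and $F(\mathbf 1)=L^2(N)$.

**Right dimension.** Let $v_1,\dots,v_k$ be a basis for $X$, and let $e\in\mathcal C(X,X)$ be a projection. The right $N$-linear isometry $\xi\mapsto(v_j^*\xi)_j$ maps $eF(X)$ onto the range of the projection $[v_j^*ev_l]$ in $L^2(N)^k$. Therefore
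$$
\dim\,(eF(X))_N=\sum_j\operatorname{Tr}(v_j^*ev_j)=\operatorname{tr}e.\tag{3}
$$
In particular, $F(X)$ has right dimension $d(X)$.

**Full faithfulness.** Let $\Phi:F(X)\to F(Y)$ be bounded and right $N$-linear. Take bases $(v_j)$ for $X$ and $(w_l)$ for $Y$. By (T4), the operator $\eta\mapsto w_l^*\Phi(v_j\eta)$ on $L^2(N)$ is left multiplication by some $a_{lj}\in N$. So $\Phi$ is left multiplication by
$$
t=\sum_{l,j}w_la_{lj}v_j^*\in M(X,Y).
$$
This $t$ is unique, since $t=\sum_j(tv_j)v_j^*$. Thus $F$ is faithful. If $\Phi$ is also left $N$-linear, uniqueness gives $t\rho_X(a)=\rho_Y(a)t$ for all $a\in N$. Then $t\in\mathcal C(X,Y)$ by Lemma 2, so $F$ is full.

**Tensor products.** The description of right $N$-linear maps, applied to maps $L^2(N)\to F(X)$, identifies the right bounded vectors of $F(X)$ with $M(\mathbf 1,X)$. So $F(X)\otimes_NF(Y)$ is, by definition, the separated completion of the algebraic tensor product $M(\mathbf 1,X)\odot F(Y)$ for
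$$
\langle\xi\otimes\eta,\xi'\otimes\eta'\rangle=\langle\eta,\rho_Y(\xi^*\xi')\eta'\rangle.
$$
Consequently
$$
\mu_{X,Y}:F(X)\otimes_NF(Y)\to F(XY),\qquad\xi\otimes\eta\mapsto\rho_Y(\xi)\eta,
$$
is an isometry. It is a bimodule map by (1). It is onto, because a basis for $X$ gives
$$
\zeta=\sum_j\mu_{X,Y}\bigl(v_j\otimes\rho_Y(v_j^*)\zeta\bigr)\qquad(\zeta\in F(XY)).
$$

By (1), both ways of multiplying $\xi\otimes\eta\otimes\zeta$ into $F(XYZ)$ give $\rho_{YZ}(\xi)\rho_Z(\eta)\zeta$, so $\mu$ is associative. For $f:X\to X'$ and $g:Y\to Y'$, relation (2) gives
$$
\rho_{Y'}(f\xi)\,g\eta=(f\otimes g)\rho_Y(\xi)\eta,
$$
so $\mu$ is natural. The maps $\mu_{\mathbf 1,X}$ and $\mu_{X,\mathbf 1}$ are the module actions, which are the unit constraints. Hence $(F,\mu)$ is a unitary tensor functor.

**Conjugates and left dimension.** Fix a balanced dual of $X$. For $m\in M(X,X)$ we have
$$
\operatorname{Tr}\bigl(\varepsilon_X\,\rho_{\bar X}(m)\,\varepsilon_X^*\bigr)=\operatorname{Tr}(m).\tag{4}
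$$
On $\mathcal C(X,X)$ this is the definition of $\operatorname{tr}$, and on $p_X\mathcal M^\circ p_X$ both sides vanish. Normality gives the general case.

For $\xi\in M(\mathbf 1,X)$ put
$$
J_X\xi=\rho_{\bar X}(\xi^*)\,\varepsilon_X^*\in M(\mathbf 1,\bar X).
$$
By (4), $\|J_X\xi\|_2=\|\xi\|_2$. By (1), (2) and (T1),
$$
J_{\bar X}J_X\xi=(\varepsilon_X\otimes1_X)\,\rho_{\bar XX}(\xi)\,\varepsilon_{\bar X}^*
=(\varepsilon_X\otimes1_X)(1_X\otimes\varepsilon_{\bar X}^*)\,\xi=\xi.\tag{5}
$$
The same holds with $X$ and $\bar X$ exchanged, so $J_X$ extends to an antiunitary $F(X)\to F(\bar X)$.

By (2), $\rho_{X\bar X}(a)\varepsilon_X^*=\varepsilon_X^*a$ for $a\in N$. Hence $J_X(a\cdot\xi\cdot b)=b^*\cdot J_X\xi\cdot a^*$, and
$$
s_X:F(\bar X)\to\overline{F(X)},\qquad J_X\xi\mapsto\bar\xi,
$$
is a unitary bimodule map. The left dimension of $F(X)$ is therefore the right dimension of $F(\bar X)$, namely $d(\bar X)=d(X)$. This proves the realization and (a).

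**Separability.** If there are countably many isomorphism classes, take $I$ countable. The algebra $p_{\mathbf 1}\mathcal Mp_{\mathbf 1}$ is spanned by products of elements of the finite-dimensional spaces $p_VB_ip_U$. Inserting unitaries of $\mathcal C$ between the factors, we may restrict $U$ and $V$ to a countable set of representatives. So $L^2(N)$ is separable, which proves (c).

## 6. Frobenius duality

### Definitions

Following [Y], a *Frobenius duality* consists of a strict conjugation $X\mapsto\bar X$, $f\mapsto\bar f$, and self-conjugate morphisms $\varepsilon_X:X\bar X\to\mathbf 1$. For $f:X\to Y$ one requires
$$
\varepsilon_{XY}=\varepsilon_X(1_X\otimes\varepsilon_Y\otimes1_{\bar X}),\qquad
(f^*\otimes1_{\bar Y})\varepsilon_Y^*=(1_X\otimes\bar f)\varepsilon_X^*.\tag{6}
$$
One also requires that $f\mapsto\varepsilon_Y(f\otimes1)$ be injective, and that the two expressions for $\operatorname{tr}$ in (T1) agree. This structure passes to the category of words: reverse each word and conjugate its letters. The original category sits inside as the one-letter words, compatibly with all the structure.

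Each pair $(\varepsilon_X,\varepsilon_{\bar X})$ is a balanced dual. Indeed, the axioms force $\varepsilon_{\mathbf 1}=1$. Then (6), with $f=\varepsilon_X^*$, gives $\varepsilon_X(z\otimes1)=\varepsilon_X$ for $z=(1_X\otimes\varepsilon_{\bar X})(\varepsilon_X^*\otimes1_X)$. Injectivity gives $z=1_X$, which is the adjoint of the equation in (T1). We use these duals to define $J_X$ and $s_X$.

For bounded vectors of $H\in\operatorname{Bim}(N)$, define ${}_N\langle\xi,\eta\rangle\in N$ by
$$
\operatorname{Tr}\bigl(a\,{}_N\langle\xi,\eta\rangle\bigr)=\langle\eta,a\cdot\xi\rangle\qquad(a\in N).
$$
If $H$ is irreducible, with left dimension $l$ and right dimension $r$, the canonical Frobenius duality of $\operatorname{Bim}(N)$ is
$$
\varepsilon_H(\xi\otimes\bar\eta)=(l/r)^{1/4}\,{}_N\langle\xi,\eta\rangle.
$$
It is extended additively to direct sums. This is the duality of [Y], written in terms of bounded vectors.

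Statement (b) means two things. First, $(s_X)$ is natural and compatible with tensor products and double conjugates; that is, $F$ is \*-monoidal. Second,
$$
F(\varepsilon_X)\,\mu_{X,\bar X}=\varepsilon_{F(X)}(1\otimes s_X).\tag{7}
$$

### Proof of (b)

Compatibility with double conjugates is (5). Let $\xi\in M(\mathbf 1,X)$, $\eta\in M(\mathbf 1,Y)$ and $f:X\to Y$. By (6) and (2),
$$
J_Y(f\xi)=\rho_{\bar Y}(\xi^*)(1_X\otimes\bar f)\varepsilon_X^*=\bar f\,J_X\xi,\tag{8}
$$
which is naturality. The same relations give compatibility with tensor products:
$$
\begin{aligned}
J_{XY}\,\mu_{X,Y}(\xi\otimes\eta)
&=\rho_{\bar Y\bar X}(\eta^*)\,\rho_{Y\bar Y\bar X}(\xi^*)\,(1_X\otimes\varepsilon_Y^*\otimes1_{\bar X})\,\varepsilon_X^*\\
&=\rho_{\bar Y\bar X}(\eta^*)\,(\varepsilon_Y^*\otimes1_{\bar X})\,\rho_{\bar X}(\xi^*)\,\varepsilon_X^*\\
&=\mu_{\bar Y,\bar X}(J_Y\eta\otimes J_X\xi).
\end{aligned}
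$$

It remains to prove (7). By fullness, every sub-bimodule of $F(X)$ is $eF(X)$ for a projection $e\in\mathcal C(X,X)$. By (3) and (8), its right dimension is $\operatorname{tr}e$ and its left dimension is $\operatorname{tr}\bar e$. These agree by (6) and (T1). All the factors $(l/r)^{1/4}$ therefore equal $1$, and $\varepsilon_{F(X)}(\xi\otimes\bar\eta)={}_N\langle\xi,\eta\rangle$.

For $\xi,\eta\in M(\mathbf 1,X)$, the left side of (7) sends $\xi\otimes J_X\eta$ to
$$
c=\varepsilon_X\,\rho_{\bar X}(\xi\eta^*)\,\varepsilon_X^*\in N.
$$
By (2) and (4), for every $a\in N$,
$$
\operatorname{Tr}(ac)=\operatorname{Tr}\bigl(\rho_X(a)\xi\eta^*\bigr)=\langle\eta,a\cdot\xi\rangle.
$$
So $c={}_N\langle\xi,\eta\rangle$. This proves (7) and completes the proof of the theorem. ∎

**Remark.** Yamagami's factor contains a prescribed auxiliary tracial von Neumann algebra $(Q,\tau_Q)$. Our proof needs no such algebra, but it accommodates any. Add one more free factor $Q\odot A$, with expectation $\tau_Q\otimes\mathrm{id}$ and endomorphisms $\mathrm{id}\otimes\rho_Z$. Its corners $Q\otimes qAq$ are C\*-algebras, so they act boundedly. The rest of the proof is unchanged and gives $Q\subset N$. Part (c) persists if $Q$ has separable predual.
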